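\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HE}{\mathrm{HE}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Second bounded cohomology as an inverse limit]{Second bounded cohomology as an inverse limit over virtually free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that restriction identifies the second bounded cohomology of an acylindrically hyperbolic group, isometrically, with the inverse limit of the second bounded cohomologies of its virtually free subgroups. If only the hyperbolically embedded ones are used, the image consists exactly of the families of uniformly bounded norm. This strengthens an injectivity theorem of Hartnick and Sisto and answers their question about the image. Both statements hold with coefficients in any unitary representation and for groups of any cardinality. With real coefficients, subgroups of rank two recover the norm, and subgroups of rank at most three recover the whole space; the latter bound is optimal. For a countable group, the restriction to a single free subgroup is already isometric.
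\end{abstract}

\maketitle

\section{Introduction}

Negative curvature makes bounded cohomology large. The space $H^2_b(G;\R)$ is infinite-dimensional for non-abelian free groups \cite{Brooks} and for all acylindrically hyperbolic groups \cite{BF,HO}, and for free groups the same is now known in every higher degree \cite{MZ}. Results of this kind construct many classes, but do not describe all of them. Since more structural information is available in degree $2$ for free groups (see e.g.\ \cite{Grigorchuk}), Hartnick and Sisto \cite{HS} proposed to describe $H^2_b(G;\R)$ through the virtually free subgroups of $G$.

Let $\cS$ be a collection of subgroups of $G$ and let $V$ be a coefficient module. A family of classes $\alpha_H\in H^2_b(H;V)$, $H\in\cS$, is \emph{compatible} if $\alpha_L|_H=\alpha_H$ whenever $H\le L$. Its norm is the supremum of the Gromov norms $\|\alpha_H\|$, and it is \emph{bounded} if this supremum is finite. The compatible families form the target of the map
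\[
\res_\cS\colon H^2_b(G;V)\to\varprojlim_{H\in\cS}H^2_b(H;V),\qquad \alpha\mapsto(\alpha|_H)_{H\in\cS}.
\]

Throughout the introduction, $G$ is an acylindrically hyperbolic group, $Y$ is an acylindrical generating set, and $K$ is the maximal finite normal subgroup of $G$. The definitions are recalled in Subsection \ref{SecAHG}. (If $G$ is torsion-free hyperbolic and $Y$ is finite, then $K$ is trivial and ``hyperbolically embedded'' means quasi-convex and malnormal.) We will use the collections
\[
\cF_n\subset\cF\subset\HE(G,Y)\subset\HE(G)\subset\VF(G).
\]
Here $\VF(G)$ consists of all virtually free subgroups, finitely generated or not, $\HE(G)$ of those that are hyperbolically embedded, and $\HE(G,Y)$ of those that are hyperbolically embedded with respect to $Y$. The collection $\cF$ consists of the proper subgroups $H\in\HE(G,Y)$ such that $K\le H$ and $H/K$ is free. The \emph{rank} of such an $H$ is the rank of $H/K$, and $\cF_n$ consists of the members of rank at most $n$.

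Restriction to finitely many hyperbolically embedded subgroups is well understood. The following result \cite[Section 5]{AMST} builds on work of Hull--Osin \cite{HO} and Frigerio--Pozzetti--Sisto \cite{FPS}.

\begin{thm}[Antol\'in--Mj--Sisto--Taylor]\label{ThmAMST}
Let $H_1,\dots,H_l$ be hyperbolically embedded in $G$ with respect to $Y$. Homogeneous quasimorphisms on the $H_i$ have a common homogeneous extension to $G$ if and only if they agree on elements that are conjugate in $G$. If the $H_i$ have infinite index, then some non-zero class in $H^2_b(G;\R)$ vanishes on all of them.
\end{thm}

So infinite collections are needed, and for these the known result is the main theorem of \cite{HS}.

\begin{thm}[Hartnick--Sisto]\label{ThmHS}
If $G$ is finitely generated and $\cS$ contains all members of $\HE(G,Y)$ that are virtually free of rank two, then $\res_\cS$ is injective on $H^2_b(G;\R)$.
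\end{thm}

Hartnick and Sisto asked for the images of $H^2_b(G;\R)$ and of its exact part $EH^2_b(G;\R)$. They noted that families in the image are bounded, and suggested that boundedness might be automatic for large $\cS$. Our main theorem determines the image.

\begin{thm}\label{ThmMain}
Let $G$ be any acylindrically hyperbolic group, and let $V$ be $\R$ or any orthogonal or unitary representation of $G$.
\begin{enumerate}[(i)]
\item The restriction map
\[
H^2_b(G;V)\to\varprojlim_{H\in\VF(G)}H^2_b(H;V)
\]
is an isometric isomorphism. In particular, every compatible family on $\VF(G)$ is bounded.
\item If $\cS$ is $\cF$, $\HE(G,Y)$ or $\HE(G)$, then $\res_\cS$ is an isometric isomorphism from $H^2_b(G;V)$ onto the space of bounded compatible families.
\end{enumerate}
\end{thm}

Only inclusions enter these limits; invariance under conjugation is part of the conclusion. For real coefficients we can also bound the ranks and identify the exact classes.

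\begin{thm}\label{ThmReal}
Let $G$ be any acylindrically hyperbolic group and let $V=\R$.
\begin{enumerate}[(i)]
\item If $\cS$ contains the members of $\cF$ of rank two, then $\res_\cS$ is an isometric embedding. This applies to every $\cS$ as in Theorem \ref{ThmHS}.
\item For $n\ge3$, the image of $\res_{\cF_n}$ is the space of bounded compatible families.
\item Let $\cS\supset\cF_2$. A class $\alpha\in H^2_b(G;\R)$ is exact if and only if the classes $\alpha|_H$, $H\in\cS$, can be represented by homogeneous quasimorphisms $f_H$ with $f_L|_H=f_H$ whenever $H\le L$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{ThmMain} also yields the following contrast to Theorem \ref{ThmAMST}.

\begin{cor}\label{CorSingle}
Every countable acylindrically hyperbolic group $G$ has a free subgroup $F$ such that $H^2_b(G;V)\to H^2_b(F;V)$ is an isometric embedding for all $V$ as in Theorem \ref{ThmMain}.
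\end{cor}

The main difficulty is that our collections are usually far from directed: two elements of $G$ need not lie in any common virtually free subgroup. A compatible family therefore prescribes a cocycle, at best, on triangles in general position. We show that this is enough, since any triangle can be put in general position by moving its vertices along independent random walks. This step is in the spirit of the generic relations of Monod and Nariman \cite{MN}. As in \cite{HS}, the geometric input is that random subgroups are hyperbolically embedded \cite{MS}; we need the relative version due to Abbott and Hull \cite{AH}. For real coefficients we follow \cite{HS} in using Bouarich's canonical cocycles. For general coefficients we replace these by cocycles normalized on an auxiliary random subgroup, and we control norms by a finitary version of Kaimanovich's shift argument for double ergodicity \cite{Kaimanovich}.

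The results are sharp in the following respects.

\begin{prop}\label{PropSharp}
\leavevmode
\begin{enumerate}[(i)]
\item Theorem \ref{ThmReal}(ii) fails for $n=2$ when $G$ is free of rank three and $Y$ is a basis, even for conjugation-invariant families.
\item If $G$ is countable and not virtually free, then there are unbounded compatible families of real classes on $\HE(G,Y)$.
\item For a closed hyperbolic surface group $G$ there is a dual Banach module $V$ for which $\res_{\HE(G)}$ is not injective.
\end{enumerate}
\end{prop}

Sections \ref{SecCocycles} and \ref{SecNorm} concern arbitrary groups: the first collects facts about $2$-cocycles, and the second shows that random subgroups detect the Gromov norm. Section \ref{SecGeometry} contains the geometric input. The main results are proved in Section \ref{SecGluing}, and Proposition \ref{PropSharp} in Section \ref{SecCounter}.

\section{Bounded $2$-cocycles}\label{SecCocycles}

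\subsection{Notation and conventions}
Groups are discrete and of any cardinality. From now on $V$ is a real Hilbert space on which the group at hand acts by linear isometries; unitary representations are covered by forgetting the complex structure. We write $V^H$ for the $H$-invariant vectors and $P_H$ for the orthogonal projection onto $V^H$.

For a group $\Gamma$, let $C^n_b(\Gamma;V)$ be the space of bounded equivariant maps $\Gamma^{n+1}\to V$, with the supremum norm and the simplicial differential $d$. Its cohomology is $H^n_b(\Gamma;V)$, and $\|\alpha\|$ is the infimum of the norms of the cocycles representing $\alpha$. We identify $C^0_b(\Gamma;V)$ with $V$, so that $dv(g_0,g_1)=g_1v-g_0v$. Limits of cochains are pointwise weak limits; in this topology closed balls are compact and $d$ is continuous.

We use the following standard facts \cite{Monod,Frigerio}. Bounded cohomology of amenable groups vanishes in positive degrees. Restriction to a finite index subgroup is injective and isometric. The restrictions of a class to conjugate subgroups have equal norms. Alternation is a chain map of norm at most one which induces the identity in cohomology.

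We also need the prism identity. Let $u$ be a function of three variables such that $du$ vanishes on the tetrahedra $(g_0,g_0',g_1',g_2')$, $(g_0,g_1,g_1',g_2')$ and $(g_0,g_1,g_2,g_2')$. Then
\begin{equation}\label{Prism}
\begin{gathered}
u(g_0',g_1',g_2')-u(g_0,g_1,g_2)=q_{12}-q_{02}+q_{01},\\
\text{where}\quad q_{ij}=u(g_i,g_i',g_j')-u(g_i,g_j,g_j').
\end{gathered}
\end{equation}
For a bounded $2$-cocycle $c$ and a probability measure $\nu$ on $\Gamma$, put
\[
c_\nu(g_0,g_1,g_2)=\int c(g_0x_0,g_1x_1,g_2x_2)\,d\nu^{\otimes3}(x).
\]
Integrating \eqref{Prism} with $g_i'=g_ix_i$ gives
\begin{equation}\label{Homotopy}
c_\nu=c+db_\nu\quad\text{with}\quad b_\nu\in C^1_b(\Gamma;V),\quad\|b_\nu\|\le2\|c\|.
\end{equation}

\subsection{Primitives of controlled size}
The next lemma is a quantitative form, for Hilbert coefficients, of the fact that second bounded cohomology is Hausdorff (compare \cite{BM}).

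\begin{lemma}\label{Primitive}
Let $b\in C^1_b(\Gamma;V)$.
\begin{enumerate}[(i)]
\item If $db=0$, then $b=dv$ for some $v\perp V^\Gamma$ with $\|v\|\le\|b\|$.
\item In general, there is $b'\in C^1_b(\Gamma;V)$ with $db'=db$ and $\|b'\|\le3\|db\|$.
\end{enumerate}
Consequently, a class in $H^2_b(\Gamma;V)$ of norm zero vanishes.
\end{lemma}

\begin{proof}
Put $D=\|db\|$. Let $z$ and $r\le\|b\|$ be the circumcenter and circumradius of $B=\{b(e,h):h\in\Gamma\}$. In a Hilbert space we have
\[
r^2+\|z'-z\|^2\le\sup_{y\in B}\|y-z'\|^2\qquad(z'\in V).
\]
Taking $z'=0$ gives $\|z\|\le\|b\|$. Since $\|b(e,gh)-b(e,g)-gb(e,h)\|\le D$ for all $g,h$, the set $B$ lies within distance $r+D$ of $z'=b(e,g)+gz$. Hence
\[
\|b+dz\|^2\le2D\|b\|+D^2.
\]
If $D=0$, we obtain (i) with $v=P_\Gamma z-z$, and (ii) is trivial. If $D>0$, we apply the last inequality to all cochains $b+dv$. It shows that $R=\inf_v\|b+dv\|$ satisfies $R^2\le2DR+D^2$, so $R<3D$, proving (ii). Finally, if $\|c-db_k\|\to0$, then by (ii) we can take the $b_k$ uniformly bounded, and any cluster point is a primitive of $c$.
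\end{proof}

\subsection{Canonical real cocycles}
In this subsection $V=\R$, and we abbreviate $c(e,g,gh)$ to $c(g,h)$. Following \cite{HS}, a cocycle is \emph{restriction-homogeneous} if it vanishes on all cyclic subgroups. By a theorem of Bouarich \cite{Bouarich}, \cite[Prop.~2.16]{Frigerio}, each $\alpha\in H^2_b(\Gamma;\R)$ has exactly one restriction-homogeneous representative $c$. By uniqueness, these representatives are compatible with restriction to subgroups.

Fix such $\alpha$ and $c$, and put $D=\|c\|$. Let $\widetilde\Gamma=\Gamma\times\R$ be the central extension with product $(g,s)(h,t)=(gh,s+t-c(g,h))$. Then $f(g,s)=s$ is a homogeneous quasimorphism of defect $D$, and
\[
c(g,h)=f(\tilde g)+f(\tilde h)-f(\tilde g\tilde h)
\]
for arbitrary lifts $\tilde g,\tilde h$. Homogeneous quasimorphisms are conjugation-invariant, so in particular $c(g,h)=c(h,g)$.

The following lemma is in essence a form of Bavard duality \cite{Bavard,Calegari}. We include a proof because we need it for classes that are not exact.

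\begin{lemma}\label{Half}
We have $\|c\|=2\|\alpha\|$.
\end{lemma}

\begin{proof}
The defect of a homogeneous quasimorphism is at most twice the norm of its class \cite[Lemma 2.58]{Calegari}. The class of $f$ is the pull-back of $\alpha$, so $D\le2\|\alpha\|$.

For the converse, consider finite linear combinations $z$ of pairs $(g,h)$, with $\partial(g,h)=[g]+[h]-[gh]$. We claim that
\begin{equation}\label{ChainBound}
|c(z)|\le\tfrac D2\big(\|z\|_1+\|\partial z\|_1\big).
\end{equation}
Granting this, the Hahn--Banach theorem extends $(z,\partial z)\mapsto c(z)$ to a functional of norm at most $D/2$ on $\ell^1(\Gamma^2)\oplus_1\ell^1(\Gamma)$. Thus $c=c'+b\circ\partial$ with $\|c'\|\le D/2$ and $b$ bounded, and so $\|\alpha\|\le D/2$.

By scaling and continuity, it suffices to prove \eqref{ChainBound} when $z$ is a sum of $\|z\|_1$ terms $\pm(g,h)$. We evaluate words in the letters $[g]^{\pm1}$ in $\widetilde\Gamma$ by $[g]\mapsto(g,0)$. Then $f$ vanishes on letters and is invariant under cyclic permutation of words. To a term $\pm(g,h)$ associate the cyclic word $([gh][h]^{-1}[g]^{-1})^{\pm1}$, whose value is the central element $(e,\pm c(g,h))$. Pair off occurrences of mutually inverse letters as far as possible; exactly $\|\partial z\|_1$ letters remain unpaired.

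As long as some pair lies in two different cyclic words $Ua$ and $a^{-1}U'$, replace these by $UU'$. All values stay central, so the sum of $f$ over the words remains $c(z)$. At the end, a word $W$ assembled from $t$ terms has length $t+2=2p+q$, where it contains $p$ pairs and $q$ unpaired letters. It remains to show that
\[
|f(W)|\le D(p+q-1)=\tfrac D2(t+q).
\]
Starting from the collection $\{W\}$, remove the pairs one at a time, either by replacing a cyclic word $UaU'a^{-1}$ by the two words $U,U'$, or by replacing two cyclic words $Ua$, $a^{-1}U'$ by $UU'$. Each step changes the sum of $f$ over the collection by at most $D$. If $q=0$, this sum is zero once only one pair is left. If $q>0$, then after $p$ steps only $q$ letters are left, and the sum has absolute value at most $(q-1)D$.
\end{proof}

The next lemma refines the telescoping argument of \cite[Section 2]{HS}. It allows us to insert an arbitrary element $x$ into one argument of $c$ at almost no cost.

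\begin{lemma}\label{Telescope}
For all $g,h,x\in\Gamma$ and $N\ge1$,
\[
\Big|c(g,h)-\frac1N\sum_{k=0}^{N-1}c\big(g^{-k-1}x(gh)^kg,\,h\big)\Big|\le\frac{2D}N.
\]
\end{lemma}

\begin{proof}
Use the same letters for lifts to $\widetilde\Gamma$, and put $w_k=g^{-k}x(gh)^k$. Since $g^{-1}w_kg\cdot h=w_{k+1}$, the $k$-th summand is $f(w_k)+f(h)-f(w_{k+1})$. So the sum equals $Nf(h)+f(x)-f(w_N)$, and $f(w_N)$ differs from $-Nf(g)+f(x)+Nf(gh)$ by at most $2D$.
\end{proof}

\section{Random subgroups detect the Gromov norm}\label{SecNorm}

\subsection{Setting and statement}
Let $\Gamma$ be any group. The letter $S$ will denote a finite symmetric subset of $\Gamma$ containing $e$, and $\mu_S$ the uniform measure on $S$. ``For large $S$'' means ``for all $S$ containing some fixed finite set''.

\begin{defn}
A property holds for \emph{typical} $x=(x_1,\dots,x_r)\in\Gamma^r$ if, for large $S$, its probability with respect to $(\mu_S^{*n})^{\otimes r}$ tends to $1$ as $n\to\infty$.
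\end{defn}

Finitely many typical properties hold simultaneously for typical $x$, and hence for some $x$. We write $\gen x$ for $\gen{x_1,\dots,x_r}$. This section is devoted to the following result.

\begin{thm}\label{Detect}
Let $\mathcal C$ be a collection of subgroups of $\Gamma$. Suppose that, for every $r$ and typical $x\in\Gamma^r$, the group $\gen x$ is contained in a member of $\mathcal C$. Then $\|\alpha\|=\sup_{H\in\mathcal C}\|\alpha|_H\|$ for all $\alpha\in H^2_b(\Gamma;V)$.
\end{thm}

\subsection{Two properties of lazy random walks}
For a probability measure $\rho$ on $\Gamma$ and $w\in V$, put $\rho w=\int yw\,d\rho(y)$. Part (i) below is the device used in \cite[Section 3]{HS}.

\begin{lemma}\label{Lazy}
\leavevmode
\begin{enumerate}[(i)]
\item Let $a_i,b_i\in\Gamma$. If a property holds for typical $x$, then it holds for $(a_1x_1b_1,\dots,a_rx_rb_r)$ for typical $x$.
\item If $w\perp V^\Gamma$ and $\eta>0$, then $\lim_n\|\mu_S^{*n}w\|<\eta$ for large $S$.
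\end{enumerate}
\end{lemma}

\begin{proof}
If $a,b\in S$, then $\mu_S^{*n}(x)\le|S|^2\mu_S^{*(n+2)}(axb)$ for all $x\in\Gamma$, which gives (i). The operator $\mu_S$ is self-adjoint with spectrum in $[-1+2/|S|,1]$, so its powers converge strongly to $P_{\gen S}$. As $S$ grows, these projections decrease to $P_\Gamma$, which gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{Detect}}
Let $c$ be an alternating representative of $\alpha$, let $\lambda>\sup_{\mathcal C}\|\alpha|_H\|$, and put $C=3(\|c\|+\lambda)$. Call a subgroup $H$ \emph{good} if it lies in a member of $\mathcal C$. For each good $H$, Lemma \ref{Primitive} and alternation provide an alternating $b_H\in C^1_b(H;V)$ with
\[
\|c|_H-db_H\|\le\lambda,\qquad\|b_H\|\le C.
\]
For all other subgroups put $b_H=0$.

Fix a finite non-empty set $T\subset\Gamma$, a finite set $W\subset V$ of unit vectors, and $\delta>0$. We will find a probability measure $\nu$ such that
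\begin{equation}\label{Goal}
|\langle c_\nu(g_0,g_1,g_2),v\rangle|\le\lambda+\delta\qquad(g_0,g_1,g_2\in T,\ v\in W).
\end{equation}
This suffices. Indeed, as $T,W$ grow and $\delta\to0$, the cochains $b_\nu$ from \eqref{Homotopy} have a cluster point $b$, and $\|c+db\|\le\lambda$.

\emph{Step 1: a random tripod.}
Let $\ell\ge1$ and $\rho=\mu_S^{*n}$, to be chosen at the end. Take $3\ell$ \emph{blocks} $(s_i,y_i,t_i)$ with all entries independent, where $s_i,t_i$ are uniform in $T$ and $y_i$ has law $\rho$. Put
\[
w_i=s_iy_it_i^{-1},\qquad H=\gen{w_1,\dots,w_{3\ell}}.
\]
To \emph{reverse} a block means to replace $(s,y,t)$ by $(t,y^{-1},s)$, which inverts $w$. Permuting or reversing blocks changes neither their joint law nor the subgroup $H$.

Let $N_0,N_1,N_2$ be uniform in $\{1,\dots,\ell\}$, independent of each other and of the blocks. Put $z_j=w_{j\ell+1}\cdots w_{j\ell+N_j}$, and let $\nu$ be the law of $s_1^{-1}z_0$. Now fix $g_0,g_1,g_2\in T$ and $v\in W$, and put $\chi_j=|T|\,\mathbf 1[s_{j\ell+1}=g_j]$. Then $\E[\chi_0\chi_1\chi_2]=1$ and
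\[
c_\nu(g_0,g_1,g_2)=\E[\chi_0\chi_1\chi_2\,c(z_0,z_1,z_2)].
\]
Write $c=(c-db_H)+db_H$ on $H$, and let $\epsilon$ be the probability that $H$ is not good. We obtain
\begin{equation}\label{ThreeEdges}
|\langle c_\nu(g_0,g_1,g_2),v\rangle|\le\lambda+\epsilon|T|^3\|c\|+\sum_{i<j}|E_{ij}|,
\end{equation}
where $E_{ij}=\E[\chi_0\chi_1\chi_2\langle b_H(z_i,z_j),v\rangle]$. By symmetry it is enough to estimate $E_{01}$.

\emph{Step 2: sliding the center along an edge.}
The random cochain $\beta=\chi_2b_H$ has norm at most $C|T|$, and is unchanged when we permute or reverse some of the first $2\ell$ blocks. Put
\[
p_k=w_1\cdots w_k,\qquad\psi_k=|T|^2\,\mathbf 1[t_k=g_0,\ s_{k+1}=g_1].
\]
Condition on $N_0=k$ and $N_1=m-k$. Reverse each of the first $k$ blocks as well as their order, and move the blocks of $z_1$ to the positions $k+1,\dots,m$. In the new labelling, $z_0=p_k^{-1}$, $z_1=p_k^{-1}p_m$ and $\chi_0\chi_1=\psi_k$. By equivariance of $\beta$,
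\[
E_{01}=\frac1{\ell^2}\sum_{m=2}^{2\ell}\E\Big\langle\beta(e,p_m),\sum_{k\in I_m}\psi_kp_kv\Big\rangle,
\]
where $I_m=\{k:1\le k\le\ell,\ 1\le m-k\le\ell\}$ has at most $\ell$ elements.

Write $v=v_0+v_1$ with $v_0=P_\Gamma v$. Reversing the first $m$ blocks and their order inverts $p_m$, and $\beta(e,p_m^{-1})=-p_m^{-1}\beta(e,p_m)$ because $\beta$ is alternating. Hence $\E\langle\beta(e,p_m),v_0\rangle=0$. In the formula for $E_{01}$ we may therefore replace $\psi_kp_kv$ by
\[
\xi_k=(\psi_k-1)v_0+\psi_kp_kv_1.
\]

\emph{Step 3: a second moment estimate.}
The variables $\psi_k$ are independent, with mean $1$ and second moment $|T|^2$. Thus $\E\|\xi_k\|^2\le|T|^2$, and for $k<k'$,
\[
\E\langle\xi_k,\xi_{k'}\rangle=\E\big[\psi_k\psi_{k'}\langle y_{k+1}^{-1}g_1^{-1}v_1,\ t_{k+1}^{-1}w_{k+2}\cdots w_{k'}v_1\rangle\big].
\]
Integrating over $y_{k+1}$ first, we see that this is at most
\[
\eta=\max\{\|\rho g^{-1}(w-P_\Gamma w)\|:g\in T,\ w\in W\}
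\]
in absolute value. The Cauchy--Schwarz inequality now gives
\[
|E_{01}|\le\frac{2\ell}{\ell^2}\,C|T|\sqrt{\ell|T|^2+\ell^2\eta}=2C|T|\sqrt{|T|^2/\ell+\eta}.
\]
Choose $\ell$ large, then $S$ large, then $n$ large. By Lemma \ref{Lazy}(i) and the hypothesis on $\mathcal C$, we can make $\epsilon$ arbitrarily small. By Lemma \ref{Lazy}(ii), the same goes for $\eta$. So \eqref{ThreeEdges} yields \eqref{Goal}.\qed

\section{Free subgroups of acylindrically hyperbolic groups}\label{SecGeometry}

\subsection{Background on hyperbolic embeddings}\label{SecAHG}
Let a group $\Gamma$ act isometrically on a hyperbolic geodesic space, and give $\Gamma$ the pseudo-metric induced by an orbit map. We write $\mathcal N_\kappa$ for $\kappa$-neighborhoods. The action is \emph{non-elementary} if there are two loxodromic elements with no common endpoint. A loxodromic $f$ is \emph{WPD} if for each $\kappa$ there is $N$ such that only finitely many elements move both $e$ and $f^N$ by at most $\kappa$. For a subgroup $H$ we say that
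\begin{itemize}
\item $H$ is \emph{convex cocompact} if it is finitely generated and the orbit map embeds it quasi-isometrically;
\item $H$ is \emph{geometrically separated} if, for each $\kappa$, the sets $H\cap\mathcal N_\kappa(gH)$ with $g\notin H$ have uniformly bounded diameter;
\item a loxodromic $f$ is \emph{transverse} to $H$ if, for each $\kappa$, the sets $\gen f\cap\mathcal N_\kappa(gH)$ with $g\in\Gamma$ have uniformly bounded diameter.
\end{itemize}
The next two results are \cite[Theorems 1.1 and 1.9]{AH} and \cite[Corollary 5.9]{HMO}, in the cases we need. In both, the action is assumed to be non-elementary with a loxodromic WPD element.

\begin{thm}[Abbott--Hull]\label{ThmAH}
Let $\mu$ be a finitely supported symmetric probability measure on $\Gamma$. Suppose that its support generates a non-elementary subgroup $\Gamma_\mu$ which normalizes no non-trivial finite subgroup of $\Gamma$. Let $H$ be a subgroup with quasi-convex orbits, and suppose that $\Gamma_\mu$ contains a loxodromic WPD element transverse to $H$. Let $x$ have law $(\mu^{*n})^{\otimes r}$. Then, with probability tending to $1$ as $n\to\infty$, the group $\gen x$ is free of rank $r$ and $\gen{H,x}=H*\gen x$; moreover $\gen{H,x}$ is convex cocompact if $H$ is, and geometrically separated if $H$ is.
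\end{thm}

\begin{thm}[Hull--Minasyan--Osin]\label{ThmHMO}
Given finitely many convex cocompact subgroups of infinite index, some loxodromic WPD element is transverse to all of them.
\end{thm}

If $\Gamma$ has no non-trivial finite normal subgroup, then $\gen S$ normalizes no non-trivial finite subgroup for large $S$. Indeed, once $\gen S$ is non-elementary and contains a loxodromic WPD element, it normalizes a unique maximal finite subgroup \cite[Section 2.3]{AH}. This finite subgroup decreases as $S$ grows, so it is eventually constant, and then normal.

Let $Y'$ be a generating set of a group $G$ whose Cayley graph is hyperbolic. As in \cite{HS,AMST}, a subgroup is \emph{hyperbolically embedded with respect to $Y'$} if it is convex cocompact and geometrically separated for the action on this graph. It is \emph{hyperbolically embedded} if this holds for some such $Y'$. An infinite subgroup $H$ of this kind has the following properties.
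\begin{enumerate}[(H1)]
\item If $H\ne G$, then $H$ has infinite index. Indeed, $H\cap gHg^{-1}$ lies in a bounded neighborhood of $gH$, so it is finite for $g\notin H$.
\item Every finite subgroup $E$ normalized by $H$ lies in $H$. Indeed, for $s\in E$ the whole of $H$ lies in a bounded neighborhood of $sH$.
\item Every $h\in H$ of infinite order is loxodromic and WPD. Indeed, if $g$ moves $e$ and $h^N$ by at most $\kappa$ and $N$ is large, then $g\in H$; and $H$ meets each ball in a finite set.
\end{enumerate}

An action is \emph{acylindrical} if for each $\kappa$ there are $R,N$ such that at most $N$ elements move both of any two points at distance at least $R$ by at most $\kappa$. A generating set $Y$ of $G$ is \emph{acylindrical} if its Cayley graph is hyperbolic and the action on it is non-elementary and acylindrical. The group $G$ is \emph{acylindrically hyperbolic} if such a $Y$ exists. All loxodromic elements are then WPD, and every subgroup is bounded, virtually cyclic or non-elementary \cite[Theorem 1.1]{Osin}. Moreover, $G$ has a maximal finite normal subgroup $K$ \cite[Theorem 6.14]{DGO}.

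We fix $G$, $Y$ and $K$ until the end of Section \ref{SecGluing}. Geometric notions refer to $Y$ unless stated otherwise.

\subsection{Adding typical elements}
Call a subgroup of $G$ \emph{ample} if it contains a member of $\cF$ of rank two.

\begin{prop}\label{Typical}
Let $r\ge1$.
\begin{enumerate}[(i)]
\item If $H\in\cF$ has rank $m\ge0$, then for typical $x\in G^r$ the group $\gen{H,x}$ lies in $\cF$ and has rank $m+r$.
\item If $Y'$ is any generating set with hyperbolic Cayley graph and $H\in\HE(G,Y')$ is proper and non-amenable, then $\gen{H,x}\in\HE(G,Y')$ for typical $x\in G^r$.
\item Let $F\le G$ be free, and either bounded or convex cocompact of infinite index. Then $\gen{K,F,x}$ is virtually free for typical $x\in G^r$.
\item If $\Gamma\le G$ is ample, then for typical $x\in\Gamma^r$ the group $\gen{K,x}$ lies in $\cF$ and has rank $r$.
\item If $F\le G$ is free and non-elementary, then for typical $x\in F^r$ the group $\gen x$ is convex cocompact of infinite index.
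\end{enumerate}
\end{prop}

\begin{proof}
The map $G\to G/K$ is an equivariant quasi-isometry of Cayley graphs, and preimages of virtually free groups under it are virtually free. In (ii) we have $K\le H$ by (H2). So for (i)--(iv) we may work in $G/K$ with the image of $\mu_S$, that is, assume $K$ trivial.

Parts (i)--(iii) then follow from Theorem \ref{ThmAH} and the remark after Theorem \ref{ThmHMO}. In (ii) we use the action given by $Y'$, which is non-elementary and has a WPD element by (H3). Every loxodromic is transverse to a bounded subgroup, and in the other cases a transverse element is supplied by Theorem \ref{ThmHMO} and (H1). It belongs to $S$ for large $S$.

For (iv), let $S\subset\Gamma$ contain generators of a member of $\cF$ of rank two. That member is now torsion-free, so by (H2) the group $\gen S$ normalizes no non-trivial finite subgroup of $G$. Thus Theorem \ref{ThmAH} applies with $H$ trivial. For (v), apply it to the action of the torsion-free group $F$, again with $H$ trivial.

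In (i), (iv) and (v) the resulting subgroup has infinite index, and so is proper, by the free product conclusion for $r+1$ elements.
\end{proof}

\begin{lemma}\label{Factor}
If $H\in\cF$ and $L/K$ is a free factor of $H/K$, then $L\in\cF$. In particular, members of $\cF$ of rank at least two are ample.
\end{lemma}

\begin{proof}
The group $L$ is undistorted in $H$, hence convex cocompact. For $g\notin H$, the set $L\cap\mathcal N_\kappa(gL)$ lies in $H\cap\mathcal N_\kappa(gH)$. For $g\in H\setminus L$, the sets $L$ and $gL$ project to disjoint subtrees of a Cayley tree of $H/K$, and the metric on $H$ is quasi-isometric to that of the tree. In both cases we get a uniform bound on the diameter.
\end{proof}

\subsection{Combining countably many subgroups}

\begin{prop}\label{Combine}
For any sequence $H_1,H_2,\dots$ in $\cF$, some virtually free subgroup of $G$ contains a conjugate of every $H_i$.
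\end{prop}

\begin{proof}
This is a ping-pong argument of a standard kind (compare \cite{HMO}). As before, we may assume $K$ trivial. Starting with the trivial group $A_0$, we construct convex cocompact subgroups $A_i=A_{i-1}*g_iH_ig_i^{-1}$ of infinite index. Their union is a free product of free groups, as required.

Let $A=A_{i-1}$. Choose $B=H_i*\gen x\in\cF$ with $\gen x\cong\Z$ by Proposition \ref{Typical}(i), and a loxodromic $f$ transverse to $A$ and $B$ by Theorem \ref{ThmHMO}. We claim that for large $n$ the homomorphism $A*B\to G$ which includes $A$ and conjugates $B$ by $f^n$ is a quasi-isometric embedding. It is then injective, as $A*B$ is torsion-free, and we can take $g_i=f^n$.

For $a\in(A\cup B)\setminus\{e\}$ and $h\in\{f,f^{-1}\}$, consider the bi-infinite piecewise geodesic path through
\[
\dots,h^2,h,e,a,ah,ah^2,\dots.
\]
These paths are quasi-geodesics with uniform constants. To see this, note that transversality and quasi-convexity give a uniform bound on the Gromov products $(a^{\pm1}\mid h^k)_e$. This settles all sufficiently long $a$. For the finitely many remaining $a$, it suffices that the two ends $h^{+\infty}$ and $ah^{+\infty}$ are distinct. The stabilizer of $h^{+\infty}$ is neither bounded nor non-elementary, so it is virtually cyclic. If it contained the infinite order element $a$, then a non-zero power of $f$ would lie in $A$ or $B$, contrary to transversality.

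A normal form in $A*B$ gives a path labelled $a_0f^nb_1f^{-n}a_1\cdots f^nb_kf^{-n}a_k$. Each subpath of length at most $n$ lies in a translate of one of the paths above. By the local-to-global principle for quasi-geodesics \cite[Chapter 3]{CDP}, for large $n$ all these paths are uniform quasi-geodesics. Their lengths are bounded below by a fixed positive multiple of the word length in $A*B$, which proves the claim.
\end{proof}

\section{Gluing along generic triangles}\label{SecGluing}

\subsection{Generic simplices}
For $\sigma=(g_0,\dots,g_n)\in G^{n+1}$ put
\[
H_\sigma=\gen{K,g_0^{-1}g_1,\dots,g_0^{-1}g_n}.
\]
This group is unchanged by left translation of $\sigma$ and by permutation of its vertices. We call $\sigma$ \emph{generic} if $H_\sigma$ lies in $\cF$ and has rank $n$. The elements $g_0^{-1}g_i$, $i\ge1$, then form a basis of $H_\sigma/K$. We have the following three facts.
\begin{enumerate}[(G1)]
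\item Faces of generic simplices are generic.
\item If $\sigma$ is generic and $a_1,\dots,a_r\in G$, then $(\sigma,a_1x_1,\dots,a_rx_r)$ is generic for typical $x\in G^r$.
\item If $\Gamma$ is ample and $g_0,\dots,g_n\in\Gamma$, then $(g_0x_0,\dots,g_nx_n)$ is generic for typical $x\in\Gamma^{n+1}$.
\end{enumerate}
Here (G1) follows from Lemma \ref{Factor}, and (G2) from Proposition \ref{Typical}(i) and Lemma \ref{Lazy}(i). For (G3), apply Proposition \ref{Typical}(iv) and Lemma \ref{Lazy}(i) to $(e,g_0x_0,\dots,g_nx_n)$ and pass to a face. Note that $G$ itself is ample by (G2).

\begin{prop}\label{Glue}
Let $u$ be a bounded $G$-equivariant map from the generic triangles to $V$, with $du=0$ on generic tetrahedra. Then there is $\alpha\in H^2_b(G;V)$ with the following property. If $H$ is ample and a bounded cocycle $c_H$ on $H$ agrees with $u$ on the generic triangles in $H^3$, then $\alpha|_H=[c_H]$.
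\end{prop}

\begin{proof}
Let $\Gamma$ be ample, and let $\phi$ be a bounded equivariant map on the generic $k$-simplices in $\Gamma^{k+1}$. Extend $\phi$ by zero and define $\mathsf A_\Gamma\phi\in C^k_b(\Gamma;V)$ by
\[
\mathsf A_\Gamma\phi(g_0,\dots,g_k)=\lim_S\lim_n\int\phi(g_0x_0,\dots,g_kx_k)\,d(\mu_S^{*n})^{\otimes(k+1)}(x).
\]
The weak limits are taken along fixed ultrafilters which refine the filters of large $n$ and of large $S\subset\Gamma$. Such a limit only depends on the values of the bounded integrand at typical $x$. So by (G3), any other bounded extension of $\phi$ gives the same result, and $\mathsf A_\Gamma$ commutes with $d$. By \eqref{Homotopy}, $[\mathsf A_\Gamma z]=[z]$ for every bounded $2$-cocycle $z$ on $\Gamma$.

Put $c=\mathsf A_Gu$, which is a bounded cocycle, and $\alpha=[c]$. For a generic edge $(g_0,g_1)$ define, with $S\subset G$,
\[
b(g_0,g_1)=\lim_S\lim_n\int\big(u(g_0,g_0x_0,g_1x_1)-u(g_0,g_1,g_1x_1)\big)\,d(\mu_S^{*n})^{\otimes2}(x).
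\]
This is bounded and equivariant. If $(g_0,g_1,g_2)$ is generic and $g_i'=g_ix_i$, then by (G1) and (G2) the three tetrahedra needed for \eqref{Prism} are generic for typical $x$. Hence $c-u=db$ on generic triangles.

For $H$ and $c_H$ as in the statement, the cocycle $z=c|_H-c_H$ therefore equals $db$ on the generic triangles in $H^3$. It follows that $[z]=[\mathsf A_Hz]=[d\mathsf A_Hb]=0$.
\end{proof}

\begin{cor}\label{GlueCor}
Let $\cS$ be $\cF$, or $\cF_n$ with $n\ge3$. Let $c_H$, $H\in\cS$, be uniformly bounded $2$-cocycles such that $c_L=c_H$ on the generic triangles in $H^3$ whenever $H\le L$. Then some $\alpha\in H^2_b(G;V)$ satisfies $\alpha|_H=[c_H]$ for all $H\in\cS$.
\end{cor}

\begin{proof}
For a generic triangle $\sigma=(g_0,g_1,g_2)$ put
\begin{equation}\label{DefU}
u(\sigma)=g_0\,c_{H_\sigma}(g_0^{-1}\sigma).
\end{equation}
Then $u$ is bounded and equivariant. It agrees with each $c_H$ on the generic triangles $\sigma\in H^3$, since $H_\sigma\le H$ for these. Any generic tetrahedron $\tau$ has a translate in $H_\tau\in\cS$, so $du(\tau)=0$. Proposition \ref{Glue} now covers the members of rank at least two, and the others are amenable.
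\end{proof}

\subsection{Real coefficients}

\begin{proof}[Proof of Theorem \ref{ThmReal}]
(i) Let $c$ be the restriction-homogeneous representative of $\alpha$, and let $g,h\in G$ and $N\ge1$. By (G2), we can choose $x$ such that the edges $(e,g^{-k-1}x(gh)^kg)$, $0\le k<N$, are all generic. Lemma \ref{Telescope} then gives $a$ with $(e,a)$ generic and
\[
|c(h,a)|=|c(a,h)|\ge|c(g,h)|-2\|c\|/N.
\]
Next choose $x'$ such that the triangles $(e,a,h^{-k-1}x'(ha)^kh)$, $0\le k<N$, are all generic. The lemma, applied to $h,a,x'$, gives $b$ such that $\gen{K,a,b}\in\cF$ has rank two and
\[
|c(b,a)|\ge|c(g,h)|-4\|c\|/N.
\]
Thus $\|c\|$ is the supremum of $\|c|_H\|$ over the members $H\in\cF$ of rank two. By Lemma \ref{Half}, the same holds for Gromov norms.

(ii) The restriction-homogeneous representatives of a bounded compatible family agree under inclusions, and they are uniformly bounded by Lemma \ref{Half}. So Corollary \ref{GlueCor} applies.

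(iii) An exact class is represented by a homogeneous quasimorphism, which we can restrict. Conversely, let $f_H$ be given, and let $c$ be the restriction-homogeneous representative of $\alpha$. For a generic edge $\sigma=(g_0,g_1)$ put $\phi(\sigma)=f_{H_\sigma}(g_0^{-1}g_1)$. Then $c=d\phi$ on generic triangles. For arbitrary $g_0,g_1$, choose $x$ with $(g_0,x)$ and $(g_1,x)$ generic, and set
\[
\Phi(g_0,g_1)=c(g_0,g_1,x)+\phi(g_0,x)-\phi(g_1,x).
\]
If both triangles $(g_i,x,y)$ are generic, the identity $dc(g_0,g_1,x,y)=0$ shows that $x$ and $y$ give the same value. By (G2), any two choices of $x$ admit a common such $y$. So $\Phi$ is well defined, and hence $G$-invariant. Using a single $x$ for three points $g_0,g_1,g_2$, we get $d\Phi=c$ from $dc(g_0,g_1,g_2,x)=0$. Thus $\alpha$ is exact.
\end{proof}

\begin{rem}
Proposition \ref{Glue} also determines the image of $\res_{\cF_2}$. It consists of the bounded compatible families for which the function \eqref{DefU}, formed from the restriction-homogeneous representatives, satisfies $du=0$ on generic tetrahedra.
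\end{rem}

\subsection{General coefficients}
Without canonical cocycles, we must first choose the representatives coherently.

\begin{prop}\label{Onto}
Every bounded compatible family $\alpha_H\in H^2_b(H;V)$, $H\in\cF$, lies in the image of $\res_\cF$.
\end{prop}

\begin{proof}
After scaling, choose representatives $c_H$ with $\|c_H\|\le1$. All primitives below are taken from Lemma \ref{Primitive}, so all cochains that we construct are bounded by an absolute constant.

\emph{Step 1: auxiliary subgroups.}
There is an ultrafilter $\omega$ on $\cF$ such that
\begin{itemize}
\item for each $H\in\cF$, the group $H^R:=\gen{H,R}$ lies in $\cF$ for $\omega$-almost all $R$;
\item $\lim_\omega\|P_Rw\|=0$ for each $w\perp V^G$.
\end{itemize}
It suffices to satisfy finitely many of these requirements, the second kind up to a given error. Take $R=\gen{K,x_1,\dots,x_r}$ with the $x_i$ independent of law $\mu_S^{*n}$. Since $P_Rx_i=P_R$,
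\[
\E\|P_Rw\|^2\le\E\Big\|\frac1r\sum_ix_iw\Big\|^2\le\frac{\|w\|^2}r+\|\mu_S^{*n}w\|^2.
\]
Choose $r$, then $S$, then $n$ large. By Lemma \ref{Lazy}(ii), Markov's inequality and Proposition \ref{Typical}(i), the group $R$ lies in $\cF$ and meets the requirements with positive probability.

\emph{Step 2: normalizing on $R$.}
By compatibility, $c_{H^R}|_R-c_R=db$ for some $b\in C^1_b(R;V)$. Extend $b$ equivariantly to $H^R$ by setting $b(e,g)=0$ for $g\notin R$. Then $c_H^R=c_{H^R}-db$ represents $\alpha_{H^R}$ and restricts to $c_R$ on $R$.

For $H\le L$, write $c_L^R|_{H^R}-c_H^R=db_{HL}^R$. The restriction of $b^R_{HL}$ to $R$ is a cocycle, so it equals $dv$ for some $v\in V$. Subtracting $dv$ on all of $H^R$, we may assume that $b_{HL}^R$ vanishes on $R$.

For $H\le L\le M$, the cochain $b_{HL}^R+b_{LM}^R-b_{HM}^R$ on $H^R$ is a cocycle which vanishes on $R$. So it equals $dv_R$, where the vectors $v_R\in V^R$ are uniformly bounded and orthogonal to $V^G$. For $w\perp V^G$ we have $\langle v_R,w\rangle=\langle v_R,P_Rw\rangle$. Thus $v_R\to0$ weakly along $\omega$.

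Put $c_H'=\lim_\omega c_H^R|_H$ and $b_{HL}=\lim_\omega b_{HL}^R|_H$. The cocycle $c_H'$ represents $\alpha_H$, since the differences $c_H^R|_H-c_H$ have uniformly bounded primitives. Moreover,
\begin{equation}\label{Coherent}
c_L'|_H-c_H'=db_{HL},\qquad b_{HL}+b_{LM}|_H=b_{HM}.
\end{equation}

\emph{Step 3: removing the transition cochains.}
Define $\beta_H\in C^1_b(H;V)$ as follows. If $(e,g)$ is generic, put $\beta_H(e,g)=b_{ZH}(e,g)$ with $Z=\gen{K,g}$; otherwise put $\beta_H(e,g)=0$. For $H\le L$, the second identity in \eqref{Coherent} gives $\beta_L-\beta_H=b_{HL}$ on the generic edges in $H^2$. By the first identity and (G1), the cocycles $c_H'-d\beta_H$ satisfy the hypothesis of Corollary \ref{GlueCor}.
\end{proof}

\subsection{Completion of the proofs}
Two lemmas remain, which let us pass from $\cF$ to the larger collections.

\begin{lemma}\label{Unique}
Let $\cS$ be $\HE(G,Y)$, $\HE(G)$ or $\VF(G)$. A compatible family on $\cS$, bounded or not, which vanishes on $\cF$ is zero.
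\end{lemma}

\begin{proof}
If $\Gamma\in\cS$ is ample, then $\|\alpha_\Gamma\|=0$ by Proposition \ref{Typical}(iv) and Theorem \ref{Detect}, so $\alpha_\Gamma=0$ by Lemma \ref{Primitive}. Hence the family vanishes on every member contained in an ample member. It also vanishes on amenable members.

Let $\cS$ be $\HE(G,Y)$ or $\HE(G)$, and let $H\in\cS$ be proper and non-amenable. Then $K\le H$ by (H2). For typical $x\in G^2$ the group $\gen{H,x}$ belongs to $\cS$ by Proposition \ref{Typical}(ii), and it is ample because it contains $\gen{K,x}$. So $\alpha_H=0$.

Let $\cS=\VF(G)$. Passing to a finite index subgroup, it suffices to show $\alpha_F=0$ for non-abelian free $F$. If $F$ is bounded, or convex cocompact of infinite index, then $\gen{K,F,x}$ is virtually free and ample for typical $x\in G^2$, by Proposition \ref{Typical}(i) and (iii). So $\alpha_F=0$ in these cases. Any other $F$ is non-elementary. By Proposition \ref{Typical}(v) and the case just treated, $\alpha_F$ vanishes on $\gen x$ for every $r$ and typical $x\in F^r$. Theorem \ref{Detect} gives $\alpha_F=0$.
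\end{proof}

\begin{lemma}\label{Automatic}
Every compatible family on $\VF(G)$ is bounded on $\cF$.
\end{lemma}

\begin{proof}
Let $H\in\cF$ and $g\in G$. Choose $x\in G$ such that $\gen{H,x}$ and $\gen{H,g^{-1}x}$ lie in $\cF$. Then $xHx^{-1}$ is conjugate to $H$ inside $\gen{H,x}$, and to $gHg^{-1}$ inside $g\gen{H,g^{-1}x}g^{-1}$. Both of these groups are virtually free, so compatibility gives
\[
\|\alpha_H\|=\|\alpha_{xHx^{-1}}\|=\|\alpha_{gHg^{-1}}\|.
\]
Given any sequence $H_i$ in $\cF$, let $L$ be a virtually free subgroup as in Proposition \ref{Combine}. Then $\|\alpha_{H_i}\|\le\|\alpha_L\|<\infty$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
All the collections contain $\cF$, so $\res_\cS$ is isometric by Theorem \ref{Detect} and Proposition \ref{Typical}(i). It is injective by Lemma \ref{Primitive}. Let $(\alpha_H)$ be a compatible family on $\cS$, assumed bounded in case (ii). It is bounded on $\cF$ in case (i) as well, by Lemma \ref{Automatic}. Proposition \ref{Onto} provides $\alpha$ with $\alpha|_H=\alpha_H$ for $H\in\cF$. Lemma \ref{Unique}, applied to the family $(\alpha_H-\alpha|_H)$, extends this to all $H\in\cS$.
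\end{proof}

\begin{proof}[Proof of Corollary \ref{CorSingle}]
The members of $\cF$ are finitely generated, so $\cF$ is countable. By Proposition \ref{Combine}, some virtually free $L$ contains a conjugate of every member. By Theorem \ref{ThmMain}(ii), restriction to $L$ is isometric. Take for $F$ a free subgroup of finite index in $L$.
\end{proof}

\section{Three counterexamples}\label{SecCounter}

\begin{proof}[Proof of Proposition \ref{PropSharp}]
(i) Let $G$ be free on $a,b,t$, and let $A=\gen{a,b}$. Let $\beta\in H^2_b(G;\R)$ be the class of the homogenized Brooks quasimorphism $f$ of the word $ab$, so that $f(ab)=1$ and $f(a)=f(b)=0$. For a subgroup $H$ of rank at most two, put $\alpha_H=\beta|_H$ if $H$ is conjugate into $A$, and $\alpha_H=0$ otherwise. This family is bounded and conjugation-invariant.

It is also compatible. Indeed, suppose that $H\le L$ both have rank two and that $H\le gAg^{-1}$. By the Kurosh subgroup theorem, $L\cap gAg^{-1}$ is a free factor of $L$. It is not cyclic, so it equals $L$.

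Suppose the family on $\cF_2$ came from a class on $G$, with restriction-homogeneous representative $c$. The groups $A$, $\gen{b,t}$, $\gen{ab,t}$ and $\gen{a,bt}$ are free factors of rank two, so they lie in $\cF_2$, and the last three are not conjugate into $A$. Hence $c(a,b)=-1$ and $c(b,t)=c(ab,t)=c(a,bt)=0$. This contradicts the cocycle identity
\[
c(b,t)-c(ab,t)+c(a,bt)-c(a,b)=0.
\]
The same argument applies to the collection of all hyperbolically embedded subgroups of rank two, which is the one used in \cite{HS}.

(ii) Enumerate $\HE(G,Y)$ as $H_1,H_2,\dots$. These subgroups are proper, so they have infinite index by (H1). By Theorem \ref{ThmAMST} and the injectivity of restriction, we can inductively find $k_1<k_2<\cdots$ and classes $\beta_j\in H^2_b(G;\R)$ which vanish on $H_1,\dots,H_{k_j}$ but not on $H_{k_{j+1}}$. For any real numbers $t_j$, the sums $\alpha_H=\sum_jt_j\beta_j|_H$ are finite and form a compatible family. Only $\beta_1,\dots,\beta_j$ contribute on $H_{k_{j+1}}$. So we can choose $t_1,t_2,\dots$ successively such that the class on $H_{k_{j+1}}$ has norm at least $j$.

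(iii) Let $V=\ell^\infty(G)/\R$, the dual of the space of $\ell^1$-functions with sum zero. For each subgroup $H$, we have $H^n_b(H;\ell^\infty(G))=0$ for $n\ge1$. The long exact sequence therefore gives isomorphisms $H^2_b(H;V)\cong H^3_b(H;\R)$ which commute with restriction \cite{Monod}. By \cite[Section 5]{HS}, the volume class of a hyperbolic mapping torus with fiber group $G$ is non-zero in $H^3_b(G;\R)$, but vanishes on every finitely generated free subgroup of $G$. All members of $\HE(G)$ are of this kind, so the corresponding class in $H^2_b(G;V)$ is a non-zero element of the kernel of $\res_{\HE(G)}$.
\end{proof}

\end{document}
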